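# A non-linear magnetic Jeans criterion for relativistic dust cosmologies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linear theory predicts that a frozen-in magnetic field halts the growth of density perturbations in a dust universe below a certain length. We prove a non-linear version of this criterion for the exact Einstein-magnetohydrodynamic equations, with no cosmological constant. The background is a magnetized Bianchi-I model on a 3-torus, with arbitrary initial field strength and shear. The perturbations are invariant under translation and reflection along the field, and have a uniform mass-to-flux ratio. Below the Jeans length, all small perturbations give smooth, future geodesically complete universes whose density gradients decay. Above it, arbitrarily small perturbations reach a fixed amplitude. For axisymmetric backgrounds we find the threshold in closed form and show that the translational symmetry cannot be dropped.

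## 1 Introduction

Tsagas and Barrow [1] used the Ellis-Bruni variables [2] to follow linear density perturbations in a weakly magnetized, spatially flat Friedmann universe. The strongest magnetic effect in their solutions occurs inside the horizon during the dust era. After discarding the spatial curvature, they found two modes $t^{p_\pm}$ with

$$p_\pm=\tfrac16\left(-1\pm\sqrt{25-24{\cal J}}\right),\tag{1}$$

where the constant ${\cal J}$ is the squared ratio of a magnetic Jeans length to the wavelength. Growth stops at ${\cal J}=1$, as in the Newtonian analysis of [3].

Later work refined the curvature couplings [4, 5], included the magnetic tension [6], and allowed for the anisotropy of the background [7, 8, 9]. These treatments are all linear. They cannot tell whether a disturbance below the Jeans length really dies away. It might instead steepen into a shock, or be sustained by gravitational waves, whose energy falls no faster than that of the field.

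Non-linear stability is well understood for unmagnetized fluids when the expansion accelerates (e.g. [10]). Recently Bernhardt, Fajman and Wyatt [11] proved it for Einstein-de Sitter universes with a polytropic fluid, following numerical evidence [12] for polytropic indices above three. In that range the comoving Jeans length grows without bound. A magnetic field gives a finite comoving Jeans length, so gravity and pressure compete at all times. We know of no published non-linear stability criterion for this case.

Here we prove that ${\cal J}=1$, with ${\cal J}$ suitably defined, is the threshold for the exact equations when the perturbations do not vary along the field. They may depend on both transverse coordinates, and may carry vorticity and gravitational waves. The precise statement is in §3.3. Some symmetry is to be expected, since a field cannot resist compression along itself [13], and §6.2 confirms this.

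We use the reduction and gauge of Choquet-Bruhat and Moncrief [14], a damped-fluid energy with a cross term (compare [15]), and the instability scheme of Guo and Strauss [16]. The key step is a change of variables that removes the gravitational waves from the fluid equations, up to integrable errors and with no loss of derivatives.

## 2 Preliminaries

### 2.1 The Magnetized Medium

We use Heaviside-Lorentz units with $8\pi G$ and the speed of light equal to one. Perfectly conducting dust with density $\rho$, velocity $U$ and magnetic field $\mathbf B$ of magnitude $B$ has

$$T=(\rho+B^2)\,U\otimes U+\tfrac12B^2g-\mathbf B\otimes\mathbf B .$$

Space is a torus with coordinates $(x^1,x^2,z)$ of unit period. We take

$$g=e^{-2\phi}\hat g+e^{2\phi}dz^2,\tag{2}$$

where $\hat g$ is a 2+1 metric, nothing depends on $z$, $U$ is orthogonal to $\partial_z$, and $\mathbf B$ is parallel to $\partial_z$.

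Put $u=e^{-\phi}U$ and $n=\rho e^{-\phi}$. Mass conservation and the induction equation say that $nu$ and $Be^{-2\phi}u$ have zero $\hat g$-divergence. The flux per unit mass of a flux tube, $\beta=Be^{-2\phi}/n$, is therefore carried with the flow. We call a solution of the form (2), or its initial data, *admissible* if it is smooth, $\rho>0$, and $\beta$ is a positive constant. Constant $\beta$ is the counterpart of the proportionality between magnetic and matter perturbations used in [1]. We write

$$b=B^2/\rho=\beta^2ne^{3\phi}.$$

The Ricci tensor of (2) has 2+1 part $\widehat{\rm Ric}-2d\phi\otimes d\phi+\hat g\,\hat\Box\phi$ and $zz$ component $-e^{4\phi}\hat\Box\phi$. The field equations and conservation laws become

$$\widehat{\rm Ric}=2\,d\phi\otimes d\phi+ne^{-\phi}\left[(1+b)\,u\otimes u+\hat g\right],\qquad \hat\Box\phi=-\tfrac12ne^{-\phi}(1-b),\tag{3}$$

$$\widehat{\rm div}(nu)=0,\qquad \iota_u\,dP=0,\qquad P\equiv e^{-\phi}(1+b)\,\hat g(u,\cdot).\tag{4}$$

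These describe 2+1 gravity coupled to a scalar field and a perfect fluid. The fluid has energy density $ne^{-\phi}(1+b/2)$, pressure $ne^{-\phi}b/2$ and squared sound speed $b/(1+b)$.

### 2.2 Spacetime Geometry

We slice $\hat g$ by 2-tori of constant mean curvature $4h>0$ and area $R^2$, and define the time $\tau$ by $R=e^{2\tau}$ (see Appendix A). With $\epsilon=hR$,

$$\hat g=h^{-2}\left[-N^2d\tau^2+\epsilon^2e^{2\omega}\sigma_{ij}(dx^i+X^id\tau)(dx^j+X^jd\tau)\right].\tag{5}$$

Here $\sigma_{ij}(\tau)$ is independent of $x$ and has unit determinant. Indices, dot products and the Laplacian $\Delta$ refer to $\sigma$. The least positive eigenvalue of $-\Delta$ is $\lambda$. Primes denote $\partial_\tau$, $\partial$ is the spatial gradient, and $\langle\cdot\rangle$ is the average over $x$. We have

$$\langle e^{2\omega}\rangle=\langle Ne^{2\omega}\rangle=1,\qquad\langle X\rangle=0.\tag{6}$$

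The first two relations follow from the definitions of $R$ and $\tau$, and the third fixes the origin of $x$. The second fundamental form is $h(2\delta^i_j+\Sigma^i{}_j)$ with $\Sigma$ trace-free. The unit normal derivative of $\phi$ is $hQ$.

In an Einstein-de Sitter universe $e^\tau$ is the scale factor, $Q=1$, and $\epsilon\propto e^{-\tau/2}$ is the size of the torus in Hubble radii.

### 2.3 Inhomogeneity Variables

Let $W$ be the Lorentz factor of the fluid relative to the slices, $M$ its conserved total mass, and $\bar\phi=\langle\phi\rangle$. We define

$$\varrho=1+\delta=\frac{nWR^2e^{2\omega}}{M},\qquad P_i=\frac{\epsilon^2e^{-\bar\phi}}{h}v_i,$$

$$\tilde\phi=\phi-\bar\phi=\epsilon^2\psi,\qquad Q=1+\epsilon q+\epsilon\Pi,\qquad\Sigma=\epsilon s+\tilde\Sigma .$$

The fields $\delta,\psi,\Pi,\tilde\Sigma$ have zero mean, while $q$ and $s$ depend only on $\tau$. We also set

$$m=\frac{ne^{-\phi}}{h^2},\quad\bar m=\frac{Me^{-\bar\phi}}{\epsilon^2},\quad\alpha=\frac{\beta^2Me^{3\bar\phi}}{\epsilon^2R^2},\quad\mu=e^{-\tilde\phi}(1+b),\quad\Gamma=\mu W .$$

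Then

$$m=\frac{\bar m\varrho e^{-2\omega-\tilde\phi}}{W},\qquad b=\frac{\epsilon^2\alpha\varrho e^{-2\omega+3\tilde\phi}}{W},\qquad\Gamma^2=\mu^2+\epsilon^2e^{-2\omega}|v|^2 .\tag{7}$$

Our conclusions will be expressed through the scalar

$${\cal D}=(M/\rho)^{1/3}\left|{}^{(3)}\nabla\ln\rho\right|_g ,\tag{8}$$

where ${}^{(3)}\nabla$ is the gradient orthogonal to $U$. This is the magnitude of the Ellis-Bruni comoving density gradient, and it does not depend on the slicing.

## 3 The Non-linear Regime

### 3.1 Evolution Equations

The 2+1 decomposition of (3) and (4) gives the following exact relations.

**(i)** The two constraints and Raychaudhuri's equation are

$$-\Delta\omega=\epsilon^2e^{2\omega}\left(\tfrac12|\Sigma|^2+Q^2+m\left[(1+b)W^2-\tfrac12b\right]-4\right)+\epsilon^4|\partial\psi|^2,\tag{9}$$

$$\partial_j\left(e^{2\omega}\Sigma^j{}_i\right)=\epsilon^2\left(2e^{2\omega}Q\,\partial_i\psi-\bar m\varrho v_i\right),\tag{10}$$

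$$\Delta N=\epsilon^2e^{2\omega}\left(4h'/h+N\Upsilon\right),\qquad\Upsilon=8+|\Sigma|^2+2Q^2+m\left[(1+b)W^2-1\right].\tag{11}$$

**(ii)** The definition of the second fundamental form gives

$$\omega'=X\cdot\partial\omega+\tfrac12{\rm div}X+2(N-1),\qquad\sigma_{ij}'=2\langle N\Sigma_{ij}\rangle,\qquad\Delta X_i=-2\partial_j(N\Sigma^j{}_i).\tag{12}$$

The last two are the mean and the divergence of its trace-free part. The trace-free (TF) field equation is

$$\begin{aligned}\Sigma'-{\cal L}_X\Sigma+\left(\frac{h'}h+4N\right)\Sigma=e^{-2\omega}\Big[&\epsilon^{-2}\left(\partial\partial N-\partial\omega\otimes\partial N-\partial N\otimes\partial\omega\right)\\&+\epsilon^2N\left(2\partial\psi\otimes\partial\psi+m(1+b)\mu^{-2}v\otimes v\right)\Big]^{\rm TF},\end{aligned}\tag{13}$$

with one index raised.

**(iii)** The scalar field obeys $\phi'-X\cdot\partial\phi=NQ$ and

$$Q'-X\cdot\partial Q=-\left(h'/h+4N\right)Q+e^{-2\omega}{\rm div}(N\partial\psi)+\tfrac12Nm(1-b).\tag{14}$$

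**(iv)** With $w=e^{-2\omega}v/\Gamma$ and $V=Nw-X$, the fluid obeys

$$\varrho'+{\rm div}(\varrho V)=0,\tag{15}$$

$$v_i'+\left(2+\epsilon'/\epsilon-\bar\phi'\right)v_i+V^j(\partial_jv_i-\partial_iv_j)+\partial_i\left(\epsilon^{-2}N\Gamma-X\cdot v\right)=0.\tag{16}$$

### 3.2 The Homogeneous Models

The homogeneous admissible solutions are the magnetized Bianchi-I dust models. Their isotropization is well known [17], but we need the rates. For them $N=1$, $\omega=X=v=0$, and

$$4=\tfrac12|\Sigma|^2+Q^2+m(1+\tfrac12b),\qquad\Sigma'=-\tfrac12m\Sigma,\qquad Q'=-\tfrac12m(Q-1+b),$$

$$m'=m(4-Q-m),\qquad b'=(3Q-4)b,\qquad\epsilon'=(\tfrac12m-2)\epsilon .\tag{17}$$

The Hamiltonian constraint forbids $h=0$ and gives $|Q|<2$ and $m<4$. The volume expansion of $g$ is $e^\phi h(4-Q)$, so every expanding model has $h>0$ and exists for all later $\tau$.

Since $m'\ge m(2-m)$, we have $\liminf m\ge2$. Hence $\Sigma$ decays exponentially and $\limsup Q\le1$. It follows in turn that $b$, $Q-1$ and $m-3$ decay exponentially. Substituting back into (17), $be^\tau$ and $\epsilon e^{\tau/2}$ have positive limits, $Q-1=O(e^{-\tau})$ and $\Sigma=O(e^{-3\tau/2})$. Therefore

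$$\epsilon,\ q,\ s\to0,\qquad\alpha=b/\epsilon^2\to\alpha_\infty>0,\qquad\sigma\to\sigma_\infty .\tag{18}$$

The smallest physical wavenumber across the field is $k=\sqrt\lambda\,e^\phi/R$, and $\rho=mh^2e^{2\phi}$. We define the *Jeans number* of the model by

$${\cal J}=\lim_{t\to\infty}\frac{(B^2/\rho)\,k^2}{4\pi G\rho}=\tfrac23\alpha_\infty\lambda_\infty .\tag{19}$$

### 3.3 The Jeans Criterion

Take any expanding homogeneous admissible solution and any of its homogeneous slices. A *perturbation* is a set of admissible initial data on that slice satisfying the constraints. Closeness refers to the $C^\infty$ topology.

**Theorem.**

**(a)** *Let ${\cal J}>1$ and ${\rm Re}\,p_+<p<0$, with $p_+$ given by (1). Every sufficiently small perturbation has a smooth, future causally geodesically complete development. This has a time function $t$, asymptotic to proper time, for which $t^2\rho\to4/3$, the three principal expansion rates are asymptotic to $2/(3t)$, and*

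$${\cal D}\le C\,t^{\,p}.$$

*These statements are uniform in space, and $C\to0$ as the perturbation tends to zero.*

**(b)** *Let ${\cal J}<1$. There is a number ${\cal D}_*>0$ such that arbitrarily small perturbations exist whose future developments contain a point with ${\cal D}\ge{\cal D}_*$.*

Sections 4 and 5 give the proof.

## 4 The Late-time Dynamics

Let $\|\cdot\|_j$ be the Sobolev $H^j$ norm on the coordinate torus, and put

$$Z=\|\delta\|_3+\|v\|_3+\|\psi\|_4+\|\Pi\|_3 .$$

Fix a small compact neighbourhood $K$ of $(\alpha_\infty,\sigma_\infty)$. Throughout this section we consider a solution on an interval $[\tau_0,T]$ where

$$(\alpha,\sigma)\in K,\quad\epsilon\le\epsilon_*,\quad|q|+|s|\le1,\quad Z+\|\omega\|_3+\|\tilde\Sigma\|_3+\|N-1\|_3\le Z_*,\tag{20}$$

with $\epsilon_*$ and $Z_*$ small. Constants $C$ are independent of $\tau_0$, $T$ and the solution, and remain valid when $\epsilon_*$ and $Z_*$ are reduced. The symbol $O_j(y)$ denotes a field with $H^j$ norm at most $Cy$. We use the inequalities of Appendix B freely.

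By the implicit function theorem, (7) determines $b/\epsilon^2$ and $(W-1)/\epsilon^2$ as smooth functions of $(\varrho,v,\omega,\tilde\phi,\alpha,\sigma,\epsilon^2)$, including at $\epsilon=0$.

### 4.1 Kinematic Evolution

We first show that

$$\omega=O_5(\epsilon^2Z),\qquad\tilde\Sigma=O_4(\epsilon^2Z),\qquad N-1=O_5(\epsilon^3Z),\qquad X=O_5(\epsilon^2Z).\tag{21}$$

The average of (9) bounds $\bar m$. By (6), both $\omega$ and $N-1$ vanish somewhere, so each is controlled by its mean-free part.

Put $y=Z+\|\omega\|_3+\|\tilde\Sigma\|_3$. The right side of (9) is a constant plus $O_3(\epsilon^2y)$, so $\omega=O_5(\epsilon^2y)$. Equation (10) then gives ${\rm div}\,\tilde\Sigma=O_3(\epsilon^2y)$. In two dimensions a symmetric trace-free tensor satisfies $|\Sigma\nu|^2=\frac12|\Sigma|^2|\nu|^2$ for every real $\nu$. Applying this to Fourier coefficients gives $\tilde\Sigma=O_4(\epsilon^2y)$. For small $\epsilon_*$ we obtain $y\le2Z$, which proves the first two estimates.

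Next, $\Upsilon=\langle\Upsilon\rangle+O_3(\epsilon Z)$, and the average of (11) is $4h'/h=-\langle Ne^{2\omega}\Upsilon\rangle$. The bracket in (11) therefore equals $\langle\Upsilon\rangle(N-1)+O_3(\epsilon Z)$. This gives $\|N-1\|_5\le C\epsilon^2(\|N-1\|_3+\epsilon Z)$, and hence the third estimate. The fourth follows from (12).

The averages of (9), (11) and the equation for $\phi$ now read

$$\bar m=3-2\epsilon q+O(\epsilon^2),\qquad h'/h=-\tfrac52-\epsilon q+O(\epsilon^2),\qquad\bar\phi'=1+O(\epsilon).$$

When (13) and (14) are averaged, $\partial\partial N$ and ${\rm div}(N\partial\psi)$ contribute only through their products with $e^{-2\omega}-1$. We find $(\epsilon q)'=-\frac32\epsilon q+O(\epsilon^2)$, and the same for $\epsilon s$. Consequently

$$\epsilon'/\epsilon=-\tfrac12+O(\epsilon),\qquad q'=-q+O(\epsilon),\qquad s'=-s+O(\epsilon),\qquad\alpha',\ \sigma',\ \bar m'=O(\epsilon).\tag{22}$$

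In particular $\epsilon$ decreases, and with $\epsilon_0=\epsilon(\tau_0)$,

$$\epsilon\le C\epsilon_0e^{-(\tau-\tau_0)/2},\qquad|(\alpha,\sigma)(\tau)-(\alpha,\sigma)(T)|\le C\epsilon(\tau).\tag{23}$$

Suppose that at $\tau_0$ the quantities $\epsilon,q,s$ are small and $(\alpha,\sigma)$ is close to $(\alpha_\infty,\sigma_\infty)$. By (21)–(23), every condition in (20) holds with room to spare while $Z\le Z_*/2$. Together with Appendix A, this gives a continuation principle: *the solution exists, is smooth and satisfies (20) for as long as $Z\le Z_*/2$.*

### 4.2 Dynamic Evolution

Inserting (21) and (22) into the mean-free parts of the scalar-field equations gives

$$\psi'-X\cdot\partial\psi=\epsilon^{-1}N\Pi+\psi+O_4(\epsilon Z),\tag{24}$$

$$\Pi'-X\cdot\partial\Pi=\epsilon^{-1}Ne^{-2\omega}\left(\Delta\psi+\tfrac12\bar m\delta\right)-\Pi+O_3(\epsilon Z).\tag{25}$$

The remainder in (24) contains $(N-1)/\epsilon^2$, which is why the third power of $\epsilon$ in (21) matters. In (25) we used $Nm(1-b)=\bar m\delta+{\rm const}+O_3(\epsilon^2Z)$. The spatial constants in both equations are $O(\epsilon Z)$, because $\psi$ and $\Pi$ have zero mean.

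For the fluid, let $G=(\Gamma-e^{-\tilde\phi})/\epsilon^2$. Both $G$ and $w$ are smooth in the arguments listed after (20). When $\epsilon=\omega=\tilde\phi=0$ they reduce to $\alpha\varrho+\frac12|v|^2$ and $v$. Appendix B shows that

$$\partial G/\partial v_j=\partial(\varrho w^j)/\partial\varrho .\tag{26}$$

Put $Y=(\delta,v_1,v_2)$ and

$$S=\begin{pmatrix}\partial G/\partial\varrho&\varrho\,\partial w^j/\partial\varrho\\ \varrho\,\partial w^i/\partial\varrho&\varrho\,\partial w^i/\partial v_j\end{pmatrix},\qquad A^k=V^k\mathbb 1+NE^kS .$$

Here $E^k$ is the symmetric matrix with unit entries in the $(\delta,v_k)$ and $(v_k,\delta)$ positions and zeros elsewhere. Since $w$ is $v$ times a function of $|v|^2$, the matrix $S$ is symmetric. Hence so is $SA^k$. Using (26), equations (15) and (16) become

$$Y'+A^k\partial_kY=\left(0,\ \partial\psi-\tfrac12v\right)+O_3(\epsilon Z).\tag{27}$$

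The force comes from $\epsilon^{-2}\partial(Ne^{-\tilde\phi})=-\partial\psi+O_3(\epsilon Z)$. All other terms containing derivatives of $N,X,\omega,\tilde\phi$ are $O_3(\epsilon^2Z)$. Every term containing a derivative of $Y$ has been kept on the left.

With $S_0={\rm diag}(\alpha,\sigma^{ij})$, equations (12), (21), (22), (24) and (27) give

$$S-S_0=O_3(\epsilon+Z),\qquad A^k-E^kS_0=O_3(\epsilon+Z),\qquad\sup|S'|\le C(\epsilon+Z).\tag{28}$$

The force $\partial\psi$ contains gravitational waves and need not decay. We separate these from the fluid by defining

$$\tilde v=v-\epsilon\,\partial\Delta^{-1}\Pi,\qquad\chi=\psi+\tfrac12\bar m\Delta^{-1}\delta,\qquad\tilde\Pi=\Pi+\epsilon\psi,\qquad\xi=-\partial\Delta^{-1}\delta .\tag{29}$$

Equation (25) gives $(\epsilon\,\partial\Delta^{-1}\Pi)'=\partial\psi-\frac32\xi+O_3(\epsilon Z)$. Also $v-\tilde v=O_4(\epsilon Z)$, so the substitution costs no derivative. Thus $\tilde Y=(\delta,\tilde v)$ satisfies

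$$\tilde Y'+A^k\partial_k\tilde Y=\left(0,\ \tfrac32\xi-\tfrac12\tilde v\right)+O_3(\epsilon Z).\tag{30}$$

In particular, up to errors $O_2\big((\epsilon+Z)\|\tilde Y\|_3+\epsilon Z\big)$,

$$\delta'=-{\rm div}\,\tilde v,\qquad\tilde v'=-\alpha\,\partial\delta-\tfrac12\tilde v+\tfrac32\xi .\tag{31}$$

The definition of $\tilde\Pi$ absorbs the terms $+\psi$ in (24) and $-\Pi$ in (25). Since $\delta'=O_2(\|\tilde Y\|_3+\epsilon Z)$, we are left with

$$\begin{aligned}\chi'-X\cdot\partial\chi&=\epsilon^{-1}N\tilde\Pi+O_4(\|\tilde Y\|_3+\epsilon Z),\\ \tilde\Pi'-X\cdot\partial\tilde\Pi&=\epsilon^{-1}Ne^{-2\omega}\Delta\chi+O_3(\epsilon Z).\end{aligned}\tag{32}$$

### 4.3 The Energy Estimates

Fix $r_0>0$, on which the constants may now depend. Let $r\in[r_0,\frac54]$ be a constant such that, on $[\tau_0,T]$,

$$\alpha\lambda\ge\tfrac{25}{16}-r^2-C\epsilon .\tag{33}$$

Summing over spatial multi-indices $|I|\le3$, define

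$$F^2=\sum_I\left\langle\partial^I\tilde Y^{\rm T}S\,\partial^I\tilde Y+\tfrac12\partial^I\tilde v\cdot\partial^I\xi+(2r^2-\tfrac32)|\partial^I\xi|^2\right\rangle,$$

$${\cal W}^2=\sum_I\left\langle e^{2\omega}(\partial^I\tilde\Pi)^2+|\partial\partial^I\chi|^2\right\rangle .$$

We claim that $F$ is equivalent to $\|\tilde Y\|_3$, that $F+{\cal W}$ is equivalent to $Z$, and that with $\gamma=r-\frac14$,

$$F'\le\gamma F+C(\epsilon+Z)F+C\epsilon Z,\qquad{\cal W}'\le C(F+\epsilon Z).\tag{34}$$

First replace $S$ by $S_0$. With $\eta=\tilde v+\xi/4$, the $I=0$ term of $F^2$ is

$$F_0^2=\left\langle|\eta|^2+\alpha\delta^2+(2r^2-\tfrac{25}{16})|\xi|^2\right\rangle\ge\left\langle|\eta|^2+(r^2-C\epsilon)|\xi|^2\right\rangle,\tag{35}$$

by (33) and $\langle\delta^2\rangle\ge\lambda\langle|\xi|^2\rangle$. So $F_0$ controls $\eta$ and $\xi$, and therefore also $\tilde v$ and $\delta$. The same holds for every $I$. The two equivalences follow from (28) and (29).

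Now freeze $\alpha$ and $\sigma$ and use (31) without its errors. If $\tilde v_\perp$ is the divergence-free part of $\tilde v$, including its mean, then

$$\eta'=-\tfrac14\eta-\alpha\partial\delta+\tfrac{25}{16}\xi-\tfrac14\tilde v_\perp,\qquad\delta'=-\tfrac14\delta-{\rm div}\,\eta,\qquad\xi'=-\tfrac14\xi+\eta-\tilde v_\perp .$$

By (35),

$$\tfrac12(F_0^2)'=-\tfrac14F_0^2+2r^2\langle\xi\cdot\eta\rangle-\tfrac14\langle|\tilde v_\perp|^2\rangle\le(\gamma+C\epsilon)F_0^2 .\tag{36}$$

It remains to bound the difference between this calculation and the true one. For the first term of $F^2$ we use (30). The symmetry of $SA^k$ removes fourth derivatives on integration by parts. By (28), the terms involving $S'$, $\partial_k(SA^k)$, $S-S_0$ and $[\partial^I,A^k]$ are at most $C(\epsilon+Z)F^2$.

For the other two terms of $F^2$, equation (31) suffices. The $H^2$ error in $\tilde v'$ is paired with $\xi\in H^4$, and the error in $\xi'$ lies in $H^3$. The variation of $\sigma$ costs $C\epsilon F^2$. The total error is at most $C(\epsilon+Z)F^2+C\epsilon ZF$, which proves the first of (34).

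In $({\cal W}^2)'$ the leading terms from (32) cancel:

$$2\epsilon^{-1}\left\langle N\partial^I\tilde\Pi\,\Delta\partial^I\chi+\partial\partial^I\chi\cdot\partial(N\partial^I\tilde\Pi)\right\rangle=0 .$$

Each commutator contains a derivative of $N$, $\omega$ or $X$. By (21) it contributes at most $C\epsilon{\cal W}^2$, even after division by $\epsilon$. The transport terms, integrated by parts, and the terms in $\omega'$ and $\sigma'$ obey the same bound. The remainders in (32) contribute $C(F+\epsilon Z){\cal W}$. This proves the second of (34).

Finally we relate $\delta$ to the invariant (8). The rest space of $u$ is spanned by $e_i=\partial_i+u_iu$. Here $\hat g(e_i,e_j)=R^2(\sigma_{ij}+O(\epsilon^2))$ and $u_iu=\epsilon^2v_iW(\partial_\tau+V\cdot\partial)/(\mu N)$. Since $\rho=Me^{\phi-2\omega}\varrho/(R^2W)$, we have $e_i(\ln\rho)=\partial_i\ln\varrho+O(\epsilon^2Z)$. The remaining factor $(M/\rho)^{1/3}e^\phi/R$ is comparable to $(\alpha/\beta^2\bar m)^{1/6}$, which is bounded above and below. Hence, pointwise,

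$$C^{-1}|\partial\delta|-C\epsilon^2Z\le{\cal D}\le C|\partial\delta|+C\epsilon^2Z .\tag{37}$$

## 5 The Fate of the Inhomogeneities

By (18), the background meets the hypotheses of the continuation principle at every sufficiently late $\tau_0$. By Appendix A, small perturbations on the original slice give small perturbations on a constant mean curvature slice near $\tau_0$, and conversely. We may therefore start at such a slice. We write $Z_0=Z(\tau_0)$.

### 5.1 Below the Jeans Length

Let ${\cal J}>1$. By (1) and (19), we can choose $r>0$ with

$$r^2>\tfrac{25}{16}-\alpha_\infty\lambda_\infty,\qquad\gamma=r-\tfrac14<\tfrac32p<0 .$$

Choose $K$ so that $r^2>\frac{25}{16}-\alpha\lambda$ throughout it. Then (33) holds, and for small $\epsilon_*$ and $Z_*$ we have $F'\le\frac32pF+C\epsilon Z$.

For a large constant $C_0$, the sum $L={\cal W}+C_0F$ therefore satisfies $L'\le C\epsilon L$. Since $\epsilon$ is integrable, $Z\le CZ_0$. If $Z_0$ is small, the continuation principle gives a solution for all $\tau\ge\tau_0$. Returning to the inequality for $F$, and using (23) and $\frac32p>-\frac12$, we obtain

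$$\|\delta\|_3+\|v\|_3+\sup{\cal D}\le CZ_0\,e^{3p(\tau-\tau_0)/2}.\tag{38}$$

Define $t$ by $dt=e^{-\bar\phi}d\tau/h$. The lapse of $g$ with respect to $t$ is $Ne^{-\tilde\phi}\to1$. The logarithmic derivative of $e^{-\bar\phi}/h$ is $\frac32+O(\epsilon)$. Hence $t$ is comparable to $e^{3\tau/2}$ and $te^{\bar\phi}h\to\frac23$. This turns (38) into the stated decay law, and gives $t^2\rho=mt^2h^2e^{2\phi}\to\frac43$.

The principal expansion rates of the slices of $g$ are $e^\phi hQ$ and $e^\phi h(2-Q\pm|\Sigma|/\sqrt2)$. They are positive and asymptotic to $2/(3t)$.

To prove completeness, take a future-directed causal geodesic with affine parameter $\ell$. Let $E$ and $\mathbf p$ be its energy and spatial momentum relative to the slices. With $N_4=Ne^{-\phi}/h$ and second fundamental form ${\cal K}$,

$$dE/d\ell=-{\cal K}(\mathbf p,\mathbf p)-E\,\mathbf p(\ln N_4),\qquad d\tau/d\ell=E/N_4 .$$

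Here ${\cal K}$ is positive, $|\mathbf p|\le E$, and the spatial gradient of $\ln N_4$ has norm at most $C\epsilon he^\phi$. So $dE/d\tau\le C\epsilon E$, and $E$ is bounded. The slices are compact, so an inextendible geodesic reaches every $\tau$. Its affine length $\int N_4E^{-1}d\tau$ is infinite. This proves (a).

### 5.2 Above the Jeans Length

Let ${\cal J}<1$. Choose $K$ so that, throughout it,

$$\gamma(\alpha,\sigma)=-\tfrac14+\sqrt{\tfrac{25}{16}-\alpha\lambda}\ \ge\gamma_0>0 .$$

Let ${\cal N}\subset2\pi\mathbb Z^2\setminus\{0\}$ be a finite set containing a shortest vector for every $\sigma$ that occurs in $K$.

**(i) Initial data.** At $\tau_0$ keep the background values of $h,R,\sigma,\phi,Q,\beta$, and take

$$v=0,\qquad\omega=\kappa\sum_{\nu\in{\cal N}}\cos(\nu\cdot x)+{\rm const},\qquad\Sigma=e^{-2\omega}\Sigma_{\rm background}.$$

The constant is fixed by (6) and is $O(\kappa^2)$. Constraint (10) holds exactly. Constraint (9) is an algebraic equation for $n$, solvable for small $\kappa$ because $m(1+b/2)$ increases with $n$. It gives

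$$\delta=\kappa\sum_{\nu\in{\cal N}}\left[2+\frac{\epsilon_0^{-2}|\nu|^2+2|\Sigma|^2}{m(1+b)}\right]\cos(\nu\cdot x)+O(\kappa^2),$$

with background values in the brackets. These data tend smoothly to the background as $\kappa\to0$. The brackets are mutually comparable, uniformly in $\tau_0$. Thus, for small $\kappa\neq0$, the Fourier coefficients satisfy

$$|\delta_\nu(\tau_0)|\ge Z_0/C>0\qquad(\nu\in{\cal N}),\tag{39}$$

while $\tilde v(\tau_0)=0$.

**(ii) Upper bound.** Suppose that (20) holds on $[\tau_0,T]$. Let $\gamma$ be the value of $\gamma(\alpha,\sigma)$ at the final time $T$. By (23), condition (33) holds with $r=\gamma+\frac14$. Put $\zeta_T(\tau)=Z_0e^{\gamma(\tau-\tau_0)}$ and assume $\zeta_T(T)\le\zeta_*$.

On any initial subinterval where $Z\le2C_1\zeta_T$, we have $\int(\epsilon+Z)d\tau\le C(\epsilon_0+C_1\zeta_*)$. Integrating (34), first for $F$ and then for ${\cal W}$, gives

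$$Z\le C\zeta_T\left[1+C_1(\epsilon_0+C_1\zeta_*)\right].$$

Fix $C_1$ large, and then take $\epsilon_0$ and $\zeta_*$ small, with $C_1\zeta_*\le Z_*/4$. By continuity, $Z\le C_1\zeta_T$ on all of $[\tau_0,T]$.

The continuation principle therefore extends the solution for as long as $\zeta_T(T)\le\zeta_*$. This quantity is continuous in $T$ and is at least $Z_0e^{\gamma_0(T-\tau_0)}$. It reaches $\zeta_*$ at a finite time, which we now call $T$.

**(iii) Lower bound.** Choose $\nu\in{\cal N}$ with $|\nu|^2=\lambda$ at time $T$, and let $d_\nu=({\rm div}\,\tilde v)_\nu$. By (31) and (23),

$$\delta_\nu'=-d_\nu,\qquad d_\nu'=-\tfrac12d_\nu-\gamma(\gamma+\tfrac12)\delta_\nu,$$

up to errors bounded by $C(\epsilon+\zeta_T)\zeta_T$. The exponents of this system are $\gamma$ and $-\gamma-\frac12$. Since $d_\nu(\tau_0)=0$, both modes enter $\delta_\nu/\delta_\nu(\tau_0)$ with positive weights. The growing one has weight $(\gamma+\frac12)/(2\gamma+\frac12)>\frac12$. Variation of constants and (39) give

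$$|\delta_\nu(T)|\ge\zeta_*\left[C^{-1}-C(\epsilon_0+\zeta_*)\right].$$

We fix $\epsilon_0$ and $\zeta_*$ small enough, before choosing $\kappa$. Then (37) gives $\sup{\cal D}(T)\ge{\cal D}_*>0$, with ${\cal D}_*$ independent of $\kappa$. This proves (b).

## 6 Particular Solutions

### 6.1 The Axisymmetric Models

When $\Sigma=0$, the limit (19) can be evaluated from data at any one time. The transverse scale factor is $a=Re^{-\phi}$, with expansion rate $H=e^\phi h(2-Q)$. The constraint gives

$$H^2+\tfrac12B^2=e^{2\phi}h^2(8-4Q-m).$$

By (17), the logarithmic derivatives of $8-4Q-m$ and of $a^3e^{2\phi}h^2$ are $2+Q-m$ and its negative. So $a^3(H^2+\frac12B^2)$ is constant, which is the known first integral of these models [17].

Since $Bk\propto a^{-3}$, the ratio $Bk/(H^2+\frac12B^2)$ is also constant. Its denominator is asymptotic to $\rho/3$. Therefore

$${\cal J}=\left(\frac{k\lambda_J}{2\pi}\right)^2,\qquad\lambda_J=\frac{4\sqrt2\,\pi B}{3\,(2H^2+B^2)} .\tag{40}$$

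By the theorem, the model is non-linearly stable if its longest transverse wavelength is below $\lambda_J$, and unstable if it is above. This holds at any field strength.

For a weak field and nearly isotropic expansion, $\lambda_J/2\pi=\sqrt{2/3}\,c_A/H$ with $c_A^2=B^2/\rho$. This exceeds the length implied by [1, 6] by the factor $\sqrt{3/2}$. The reason is that transverse compression gives $\delta B^2/B^2=2\,\delta\rho/\rho$, where the isotropic approximation has $4/3$ in place of $2$.

At fixed $H$, the length (40) is not monotonic in $B$. It has the maximum $2\pi/(3H)$ at $B^2=2H^2$, so no field can stabilize longer wavelengths in these models.

### 6.2 Perturbations Along the Field

To test the symmetry assumption we use the known plane-symmetric solutions of Tolman type (see the survey [18]). Let

$$g=-dt^2+a^2\sigma_{ij}dx^idx^j+c^2dz^2,\qquad B=B_0/a^2,\qquad\rho=M_0/(a^2c),$$

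where $a$ and $c$ depend on $(t,z)$, and $\sigma,B_0,M_0$ are constant. The field equations hold if, for functions $f(z)$ and ${\cal M}(z)$,

$$\dot a^2=f^2+\frac{2{\cal M}}a-\frac{B_0^2}{2a^2},\qquad\partial_za=fc,\qquad2\partial_z{\cal M}=M_0f,\qquad\partial_t\!\left(\frac c{\dot a}\right)=\frac{\partial_zf+M_0/(2a)}{\dot a^2}.\tag{41}$$

The second relation is propagated by the other three. The case $f=0$ gives the backgrounds of §6.1.

Take $f=-\kappa\sin2\pi z$ with $\kappa>0$ small. Keep the initial value of $c$, and keep ${\cal M}$ and the initial value of $a$ at $z=0$. The data determined by (41) are periodic and tend smoothly to the background as $\kappa\to0$.

On $z=0$ we have $a\to\infty$, $\dot a\to0^+$ and $\partial_zf=-2\pi\kappa$. The right side of the last equation tends to $-\infty$ there. Hence $c$ reaches zero in finite time, and the density diverges at its first zero. This happens for every ${\cal J}$, so part (a) is false without invariance along the field.

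## 7 Conclusions

The linear damping of magnetized dust perturbations found in [1] persists in the exact theory for admissible disturbances. Below the Jeans length, the field prevents small disturbances from clustering, crossing shells or forming shocks at any later time. It does so even though its share of the energy density tends to zero. The density gradients obey every decay bound slower than that of the linear mode $t^{p_+}$, with ${\cal J}$ given by (19). Above the Jeans length the background is non-linearly unstable, so the threshold is sharp. For axisymmetric models it is given by (40).

We have not treated the marginal case ${\cal J}=1$, a non-uniform mass-to-flux ratio, perturbations that break the reflection symmetry, or the radiation era.

## Appendices

### A Existence and Continuation

In wave coordinates, (3) and (4) are quasilinear wave equations for $\hat g$ and $\phi$ coupled to a fluid with positive density and sound speed in $(0,1)$. The fluid equations are symmetrizable hyperbolic and contain at most first derivatives of $\hat g$ and $\phi$. We use the standard local theory of such systems [19]. Smooth constrained data on a compact slice have a geometrically unique smooth development in both time directions. On compact time intervals this development depends continuously on the data.

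The linearized mean curvature operator of a slice is, up to sign, $-\Delta_{\rm slice}+h^2\Upsilon$. It is invertible because $\Upsilon\ge8$. By the implicit function theorem, a constant mean curvature slice persists under small changes of the solution. It also lies in a smooth family of such slices, which is a foliation by the maximum principle. The area increases because $h>0$, so $\tau$ is a valid time. Uniformizing each torus, which can be done smoothly in $\tau$, gives (5) and (6).

Suppose a smooth solution satisfies (20) on $[\tau_0,T)$ with $T$ finite. By (22), $\epsilon$ is bounded below. Let $Z_j$ be the norm $Z$ with $(j,j+1)$ in place of $(3,4)$. For $j\ge4$, assume inductively that $Z_{j-1}$ and the $H^j$ norms of $\omega,\Sigma,N$ are bounded. For $j=4$ this is (20) and (21). Equations (9)–(12), taken in order, give

$$\|\omega\|_{j+2}+\|\Sigma\|_{j+1}+\|N\|_{j+2}+\|X\|_{j+2}\le C_j(1+Z_j).$$

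The energy

$${\cal E}_j=\sum_{|I|\le j}\left\langle\partial^IY^{\rm T}S\,\partial^IY+e^{2\omega}(\partial^I\Pi)^2+|\partial\partial^I\psi|^2\right\rangle$$

is equivalent to $Z_j^2$. The integrations by parts of §4.3 and the inequalities below give ${\cal E}_j'\le C_{j,T}(1+{\cal E}_j)$. This closes the induction.

All spatial derivatives are therefore bounded, and the evolution equations bound their time derivatives. The data converge smoothly as $\tau\to T$, with $n>0$ and $h>0$. The local theory continues the solution past $T$.

### B Auxiliary Relations

On the 2-torus, $H^2$ embeds in $L^\infty$. We use the Moser inequalities [20]:

$$\|f_1f_2\|_j\le C\left(\sup|f_1|\,\|f_2\|_j+\sup|f_2|\,\|f_1\|_j\right),$$

$$\|[\partial^I,f_1]f_2\|_0\le C\left(\sup|\partial f_1|\,\|f_2\|_{j-1}+\sup|f_2|\,\|\partial f_1\|_{j-1}\right)\qquad(|I|\le j).$$

We also use $\|\Phi(f)-\Phi(0)\|_j\le C\|f\|_j$ for smooth $\Phi$, where $C$ depends on $\sup|f|$.

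To verify (26), hold $\epsilon,\alpha,\sigma,\omega,\tilde\phi$ fixed. By (7), $b$ is proportional to $\mu\varrho/\Gamma$. Since $\mu=e^{-\tilde\phi}(1+b)$, it follows that $\mu^2=\Phi(\varrho/\Gamma)$ for some function $\Phi$. Thus $\Gamma^2=\Phi(\varrho/\Gamma)+y$, with $y=\epsilon^2e^{-2\omega}|v|^2$. Writing $\Phi_1$ for the derivative of $\Phi$, implicit differentiation gives

$$2\frac{\partial\Gamma}{\partial y}=\frac{2}{2\Gamma+\varrho\,\Phi_1/\Gamma^2}=\frac{\partial}{\partial\varrho}\left(\frac\varrho\Gamma\right).$$

Multiplying by $e^{-2\omega}v^j$ yields (26).
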